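# Exact charge-multiplicity dependence of the $p_t$-spectrum hard component from $p$-$p$ collisions at the RHIC and LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hard component of the two-component model (TCM) of $p$-$p$ $p_t$ spectra changes shape with charge multiplicity $n_{ch}$. That change has so far been described by adjusting model parameters for each event class. Here it is derived, for independent dijets accompanied by an arbitrary underlying event. The $n_{ch}$ dependence is exactly a convolution of a measured multiplicity distribution with a kernel that depends on jets alone. Under two conditions that can be checked on data the hard component hardens monotonically and then saturates. For a Poisson kernel the tail exponent obeys an exact relation with sharp bounds. A closed form with one number per $p_t$ value reproduces the published 200 GeV trend at 4.2 GeV/$c$ to about 4% over six event classes. A sum rule indicates that the variation below the mode has a different origin. The same analysis corrects the published energy trend of the hard component and explains an anomaly in 13 TeV spectrum ratios.

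## I. Introduction

In the TCM a $p$-$p$ spectrum is the sum of a nonjet soft component and a jet-related hard component, with the hard yield approximately quadratic in the soft yield [1,2]. Trainor [3] extended the model to energies from 17 GeV to 13 TeV. He found that with increasing $n_{ch}$ the hard component widens above its mode and narrows below it. Two widths and a tail exponent were made empirical functions of $n_{ch}$, and both changes were attributed to a selection bias on jets.

Later ALICE spectra [4] were sorted with a midrapidity estimator (SPD) and a forward estimator (V0M). Their TCM analysis [5,6] is the most detailed treatment of the bias that I know of. Four shape parameters are adjusted for each class. The tail exponent varies for SPD selection but not for V0M selection, and the difference is interpreted qualitatively. Recent TCM applications also take their shapes from data [7].

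It is well known that associated particles bias a yield measured against multiplicity. The effect has been studied with event generators [8,9] and in Glauber-type models [10], and jets have long been invoked for the rise of mean $p_t$ with $n_{ch}$ [11]. I have found no derivation of the functional form of the hard-component $n_{ch}$ dependence. Three questions are therefore open. What fixes that form? Can the fitted trends continue to larger $n_{ch}$? Do the changes above and below the mode have one cause?

This study answers the first two within the superposition picture on which the TCM rests, and gives a quantitative test for the third. The probabilistic tools are classical and are credited where they are used. The new results are the bias law for the hard component, its consequences and its application to the trends of Ref. [3]. All numbers are direct evaluations of formulas using published inputs.

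Section II formulates the TCM for single events, and Sec. III derives the $n_{ch}$ dependence. Section IV treats 200 GeV collisions. Section V covers LHC energies and the energy trend. Section VI assesses uncertainties, and Secs. VII and VIII discuss and summarize. Two appendices contain the algebra and numerical inputs.

## II. A TCM for individual events

### A. Fragment-weighted multiplicity distributions

Let $n$ be the count used to select events and $P(n)$ its distribution. On transverse rapidity $y_t=\ln[(p_t+m_t)/m_\pi]$ the TCM reads

$$\bar\rho_0(y_t|n)=\bar\rho_s(n)\hat S_0(y_t)+H(y_t|n). \tag{1}$$

The hard yield is $\bar\rho_h(n)=\int y_t\,dy_t\,H(y_t|n)$, and the unit-normal shape is $\hat H(y_t|n)=H/\bar\rho_h$. As in Refs. [1–3], $H$ is identified with the spectrum of dijet fragments. The ensemble hard component is $\bar H(y_t)=\sum_nP(n)H(y_t|n)$.

Define

$$t(n|y_t)=\frac{P(n)H(y_t|n)}{\bar H(y_t)},\qquad D(n)=\frac{P(n)\bar\rho_h(n)}{\langle\bar\rho_h\rangle}. \tag{2}$$

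These are the distributions of event multiplicity seen by a fragment at $y_t$ and by any fragment. Both are measurable. The analog of $t$ for full spectra has been published by ALICE [12]. A tilde will denote a generating function, as in $\tilde D(z)=\sum_nD(n)z^n$.

### B. Superposition of dijets

Let an event contain $\nu$ dijets, of which the $i$th adds $m_i$ counts to $n$. All other sources add $n_u$ counts, so that

$$n=n_u+m_1+\dots+m_\nu. \tag{3}$$

**Superposition assumption:** Given $\nu$ and $n_u$, the dijets are independent samples from one fixed ensemble.

The joint distribution of $\nu$ and $n_u$ is arbitrary, apart from $0<\langle\nu\rangle<\infty$. Nothing is assumed about collision geometry, soft production or the dependence of the dijet rate on soft multiplicity.

Let $F(z)$ be the generating function of $m$ for one dijet. Let $h_m(y_t)$ be the part of the mean single-dijet spectrum contributed by dijets with count $m$. Then $w(m|y_t)=h_m(y_t)/\sum_{m'}h_{m'}(y_t)$ is the distribution of $m$ for the parent of a fragment at $y_t$.

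Consider the sum $\sum_nP(n)H(y_t|n)z^n$, which is the event average of $z^n$ times the fragment density. Fix $\nu$ and $n_u$. Any of the $\nu$ dijets can supply the fragment, and that dijet contributes a factor $\sum_mh_m(y_t)z^m$. The other dijets contribute $F(z)^{\nu-1}$, and the remaining sources contribute $z^{n_u}$. Averaging over $(\nu,n_u)$ and dividing by the value at $z=1$ gives

$$\tilde t(z|y_t)=\tilde w(z|y_t)\,\tilde Q(z),\qquad \tilde Q(z)=\frac{\langle\nu\,z^{n_u}F(z)^{\nu-1}\rangle}{\langle\nu\rangle}. \tag{4}$$

Here $Q$ is the multiplicity distribution of the rest of the event. It does not depend on $y_t$.

Equation (4) is a standard size-biasing identity. For Poisson $\nu$ it is the Mecke formula [13], and similar relations give cluster yields in canonical fragmentation models [14].

## III. Hard-component $n_{ch}$ dependence

### A. The bias law

**Condition for a fixed hard component:** The shape $\hat H(y_t|n)$ is independent of $n$ if and only if $w(m|y_t)$ is independent of $y_t$.

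By Eq. (2) a fixed shape means that $t(n|y_t)$ is the same for all $y_t$. Since $\tilde Q$ is a nonzero power series it can be cancelled in Eq. (4), and the equivalence follows. An estimator to which the parent dijet contributes nothing therefore produces no shape bias, however strongly it is correlated with the dijet rate.

From now on $n$ is a midrapidity count that includes the observed fragment, so $m\ge1$. Choose a reference, which may be one $y_t$ value or the whole hard component, and label its quantities by $r$. Equation (4) also holds for the reference. Take $t_r(n)>0$ for all $n\ge1$, which implies $w_r(1)>0$. Eliminating $\tilde Q$ gives

$$\tilde t(z|y_t)=\tilde K(z|y_t)\,\tilde t_r(z),\qquad \tilde K(z|y_t)=\frac{\tilde w(z|y_t)}{\tilde w_r(z)}=\sum_{j\ge0}K_j(y_t)z^j. \tag{5}$$

Define the bias $B$ as the yield at $y_t$ relative to the reference at fixed $n$, divided by the same ratio for the ensemble. Comparing coefficients in Eq. (5) gives

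$$\boxed{\,B(n|y_t)\equiv\frac{H(y_t|n)/H_r(n)}{\bar H(y_t)/\bar H_r}=\sum_{j=0}^{n-1}K_j(y_t)\,\frac{t_r(n-j)}{t_r(n)}\,} \tag{6}$$

Equation (6) is exact at every $n$. Its $n$ dependence comes entirely from the measured distribution $t_r$. Its $y_t$ dependence comes entirely from the kernel $K$, which is a property of single dijets. Spectra determine the kernel uniquely through

$$K_j=\frac{1}{t_r(1)}\Big[t(j+1|y_t)-\sum_{i<j}K_i\,t_r(j+1-i)\Big]. \tag{7}$$

Mean values add under convolution, so Eq. (4) also gives a sum rule. If $\bar n$ and $\bar m$ are the means of $t$ and $w$, then

$$\delta(y_t)\equiv\bar n(y_t)-\bar n_r=\bar m(y_t)-\bar m_r\ \ge\ 1-\bar m_r. \tag{8}$$

The shift of the event-multiplicity centroid equals the change in the mean multiplicity of the parent dijet. The inequality follows from $m\ge1$.

### B. Ordering and saturation

Two conditions determine the qualitative behavior.

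(a) All $K_j\ge0$, with $K_0<1$. The parent multiplicity at $y_t$ is then distributed as that at the reference plus an independent excess $j$ with mean $\delta$.

(b) The distribution $t_r$ is log-concave. That is,

$$r(n)\equiv t_r(n-1)/t_r(n) \tag{9}$$

is nondecreasing. Its limit $z_*$ is taken to be finite, as it is for an exponential tail.

Both conditions can be checked on data, the first through Eq. (7).

**Ordering:** Under (a) and (b) the bias is nondecreasing in $n$, crosses unity once, and satisfies

$$K_0=B(1|y_t)\le B(n|y_t)\le\lim_{n\to\infty}B(n|y_t)=\tilde K(z_*|y_t)\equiv B_\infty. \tag{10}$$

To prove this, set $r(n)=0$ for $n\le1$. For every $j\ge1$,

$$t_r(n-j)/t_r(n)=r(n)\,r(n-1)\cdots r(n-j+1).$$

Each factor is nonnegative and nondecreasing in $n$, and the product tends to $z_*^j$. Inserting this in Eq. (6) and using monotone convergence gives the ordering and the limit. Finally, $\sum_nt_r(n)B(n|y_t)=1$ and $B(1|y_t)<1$, so $B-1$ changes sign exactly once.

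The argument is of a type familiar from the theory of total positivity [15]. Log-concavity cannot be dropped, because the kernel $K_1=1$ gives $B=r(n)$. The limit $B_\infty$ is finite for any bounded excess and for a Poisson excess.

### C. The tail exponent

The simplest kernel describes independent additional fragments:

$$K_j=e^{-\delta}\delta^j/j!,\qquad B_\infty=e^{\delta(z_*-1)}. \tag{11}$$

Let $\delta(y_t)\ge0$ have derivative $\delta'\ge0$. Define the local exponents $q(y_t|n)=-\partial\ln H(y_t|n)/\partial y_t$ and $\bar q(y_t)=-\partial\ln\bar H/\partial y_t$. In the tail they correspond to the TCM parameter $q$.

For this kernel $\partial\tilde K/\partial\delta=(z-1)\tilde K$. Equation (5) then gives $\partial t(n|y_t)/\partial y_t=\delta'[t(n-1|y_t)-t(n|y_t)]$. Since $H=\bar H\,t/P$,

$$\boxed{\,q(y_t|n)=\bar q(y_t)-\delta'(y_t)\left[\frac{t(n-1|y_t)}{t(n|y_t)}-1\right]} \tag{12}$$

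Every quantity in Eq. (12) is measurable, because $\delta$ is the centroid shift of Eq. (8). The exponent takes its ensemble value at the multiplicity where $t$ peaks.

The convolution of two log-concave sequences without internal zeros is log-concave [16]. Under (b) the ratio in Eq. (12) is therefore nondecreasing in $n$. It vanishes at $n=1$. It equals $r(n)B(n-1|y_t)/B(n|y_t)$, which tends to $z_*$. Hence $q$ is nonincreasing in $n$, and

$$\bar q-\delta'(z_*-1)\ \le\ q(y_t|n)\ \le\ \bar q+\delta'. \tag{13}$$

The upper bound is reached at $n=1$ and the lower bound is approached as $n\to\infty$, so both are sharp.

## IV. 200 GeV hard component vs $n_{ch}$

### A. Multiplicity input and closed form

Table I lists the seven event classes of Refs. [2,3], where $n$ is the accepted count in $\Delta\eta=2$ with efficiency $\xi=0.66$. The negative binomial $P(n)\propto(n+1)\,0.645^n$ describes the event numbers. The tabulated soft densities follow $\bar\rho_s=0.753\,n\,e^{-0.0054n}$ to 0.5%.

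**Table I.** Event classes from Ref. [3]. The negative binomial is normalized to class 2. $D_c$ is the share of the hard yield, proportional to the event number times $\bar\rho_s^2$.

| Class | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| Range of $n$ | 2–3 | 4–6 | 7–9 | 10–12 | 13–17 | 18–24 | 25–50 |
| Mean $n$ | 2.52 | 4.87 | 7.81 | 10.8 | 14.3 | 19.6 | 26.8 |
| $\bar\rho_s$ | 1.88 | 3.57 | 5.63 | 7.65 | 9.96 | 13.3 | 17.5 |
| Events (M) | 2.31 | 2.21 | 0.91 | 0.33 | 0.14 | 0.02 | 0.001 |
| Negative binomial | 2.52 | 2.21 | 0.90 | 0.33 | 0.14 | 0.022 | 0.0015 |
| $D_c$ | 0.080 | 0.276 | 0.282 | 0.189 | 0.136 | 0.035 | 0.003 |

The reference is the hard-component mode $\bar y_t=2.59$, and the yield there is taken proportional to $\bar\rho_h\propto\bar\rho_s^2$. Then

$$t_r(n)\approx D(n)\propto n^2(n+1)\,x^n,\qquad x=0.645\,e^{-0.0108}=0.638. \tag{14}$$

This distribution is log-concave with $z_*=1/x$. No information on the variation of spectrum shapes has entered it.

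Appendix A evaluates Eq. (6) for Eq. (14) and a general nonnegative kernel. For the Poisson kernel the result is

$$B(n|y_t)=e^{u-\delta}\,\frac{v^3+v^2+3uv+R_n}{n^2(n+1)},\qquad u=\frac{\delta}{x},\quad v=n-u. \tag{15}$$

The remainder $R_n$ is given in Eq. (A2) and matters only for class 1. At each $p_t$ the single number $u$ determines the whole $n$ dependence.

### B. Evolution above the mode

Table II compares Eq. (15) with the fitted hard component of Ref. [3], whose parameters are collected in App. B. At each $p_t$ the value of $u$, rounded to 0.1, is fixed by the ratio of class 5 to class 2. The other entries then follow.

**Table II.** Logarithm of the bias relative to class 3 at $y_t-\bar y_t=1.0$, 1.5 and 2.0.

| $p_t$ (GeV/$c$) | Source | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| 2.5 | Ref. [3] | −0.45 | −0.16 | 0 | 0.06 | 0.09 | 0.10 | 0.10 |
| | $u=0.8$ | −0.34 | −0.13 | 0 | 0.07 | 0.11 | 0.15 | 0.18 |
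| 4.2 | Ref. [3] | −0.59 | −0.24 | 0 | 0.13 | 0.22 | 0.32 | 0.43 |
| | $u=1.5$ | −0.63 | −0.24 | 0 | 0.13 | 0.22 | 0.30 | 0.36 |
| 6.9 | Ref. [3] | −0.73 | −0.31 | 0 | 0.19 | 0.35 | 0.55 | 0.77 |
| | $u=2.1$ | −0.89 | −0.35 | 0 | 0.19 | 0.32 | 0.43 | 0.51 |

At 4.2 GeV/$c$ the bias changes by a factor 2.5 across classes 1–6, and the law follows it to about 4%. Classes 2–5 carry 88% of the hard yield and agree to about 4% at all three momenta. The outer classes differ by more at 2.5 and 6.9 GeV/$c$ (see Sec. VI).

Three consequences follow.

* **The unbiased class.** At 4.2 GeV/$c$ Eq. (15) gives $B=1.02$ for class 3. Reference [3] noted that the earlier fixed model coincides with that class. This is expected, since class 3 lies next to the maximum of $D(n)$.

* **Saturation.** At 4.2 GeV/$c$ the bias tends to $B_\infty=1.7$. The three values $\delta=0.51$, 0.96 and 1.34 give $\delta'\approx0.83$. With $\bar q\approx4.9$ (Sec. V C), Eq. (13) gives $q\gtrsim4.4$. The linear growth of $1/q$ adopted in Ref. [3] crosses that bound near $\bar\rho_s=15$ and cannot continue within this description.

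* **Jet multiplicities.** After division by $\xi$, the parents of fragments at 2.5, 4.2 and 6.9 GeV/$c$ should have about 0.8, 1.5 and 2.0 more charged particles in $|\eta|<1$ than parents of fragments at the mode. Two-particle correlations can test this independently.

### C. Evolution below the mode

The sum rule (8) needs neither condition (a) nor (b), nor a model for the kernel. Applied to the fitted lower width of Ref. [3] it gives $\delta\approx-1.8$ at 0.56 GeV/$c$ and $\delta\approx-3.9$ at 0.33 GeV/$c$ (App. B).

The second value requires $\bar m_r-1\gtrsim3.9$. A fragment at the mode would need about six charged companions from its own dijet within $|\eta|<1$. Reference [3] quotes a mean dijet multiplicity of $2.5\pm0.5$. Even with full acceptance, a mean of 2.5 gives an average fragment 2.5 companions for a Poisson distribution and 5 for a geometric one.

Unless dijet multiplicities are much larger or more dispersed than that, selection among fixed dijets cannot produce the variation below the mode. A small change of the soft shape with $n_{ch}$, or a dependence of the dijet ensemble on the event, would be needed.

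## V. Energy evolution

### A. Selection bias at 13 TeV

Table 2 of Ref. [4] gives percentiles and densities for SPD classes. I convert the densities with $\bar\rho_0=\bar\rho_s+\alpha\bar\rho_s^2$ and $\alpha=0.017$ [5]. For the seven equal-width classes covering 6–40 tracklets, the ratios of successive hard-yield shares $D_c/D_{c+1}$ are

$$0.92,\quad1.31,\quad1.62,\quad1.89,\quad2.13,\quad2.31.$$

They increase, so condition (b) holds at the available resolution. With (a), the SPD hard component must harden monotonically. For small $\delta$ it is unbiased near $\bar\rho_0\approx12$, well above the ensemble mean of 7.6.

For V0M selection Sec. III A predicts no bias if the forward signal from a dijet is unrelated to the fragment $y_t$. Reference [6] finds a hardening tail for SPD and a fixed tail exponent for V0M, in agreement with both statements. It also finds a strong V0M variation below the mode. That supports the conclusion of Sec. IV C that a second mechanism acts there.

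### B. Energy dependence of the limiting bias

Independent detection with efficiency $\xi$ replaces $z$ by $1-\xi+\xi z$ in generating functions. It multiplies $\delta$ by $\xi$ and divides $z_*-1$ by $\xi$. The limit $B_\infty=\tilde K(z_*)$ is therefore independent of efficiency.

Because $\bar\rho_h(n)$ grows only as a power of $n$, the constant $z_*$ can be read from the tail of $P(n)$. For a negative binomial with mean $\bar n$ and index $k$ it is $z_*=1+k/\bar n$. Table III lists $\beta=\xi\Delta\eta\,(z_*-1)$. The LHC entries use the broader of the two negative binomials tabulated in Ref. [3]. Scaling with $\Delta\eta$ is approximate, since it treats acceptance as a random loss.

**Table III.** Tail constant $\beta$ and its product with the mean soft density of Ref. [3].

| $\sqrt s$ (TeV) | 0.2 | 0.9 | 2.76 | 7 | 8 |
|---|---|---|---|---|---|
| $\beta$ | 0.73 | 0.55 | 0.39 | 0.34 | 0.29 |
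| $\beta\bar\rho_s$ | 1.8 | 2.0 | 1.8 | 1.8 | 1.6 |

The product is nearly constant. With $\bar\rho_s\approx0.81\ln(\sqrt s/10\ \text{GeV})$ [3], Eq. (11) becomes

$$\ln B_\infty\approx\frac{2.2}{\ln(\sqrt s/10\ \text{GeV})}\,\frac{\delta}{\xi\Delta\eta}. \tag{16}$$

For a given excess fragment density, the limiting bias weakens logarithmically with energy.

### C. The ensemble hard component

By Eq. (2) the ensemble shape is

$$\bar H(y_t)/\langle\bar\rho_h\rangle=\sum_nD(n)\,\hat H(y_t|n). \tag{17}$$

The weight is $D$ and not $P$, so this differs from the shape at the mean multiplicity.

The energy table of Ref. [3] mixes the two. Its 13 TeV entries, $\sigma_{y_t}=0.615$ and $q=3.65$, describe an ensemble spectrum. Its 200 GeV entries, 0.435 and 5.15, correspond to the multiplicity trends evaluated at $\bar\rho_s=2.5$, where the bias is large and negative. At 4.2 GeV/$c$ those entries give only 0.66 of the ensemble yield relative to the mode.

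Averaging with the weights $D_c$ gives the corrected 200 GeV values

$$\sigma_{y_t}\approx0.46,\qquad q\approx4.9. \tag{18}$$

Between 0.2 and 13 TeV the slope $d\sigma_{y_t}/d\ln\sqrt s$ then falls from 0.043 to 0.037. The slope $d(1/q)/d\ln\sqrt s$ falls from 0.019 to 0.017.

### D. 13 TeV spectrum ratios

Reference [3] examined ratios of unit-normal spectra from three multiplicity bins to the ensemble spectrum [17]. It expected high-$p_t$ limits equal to $n_c/\langle n\rangle=0.48$, 1.45 and 2.4, where $n_c$ is the bin mean. It found about 0.25, 0.85 and 1.75, and suggested that inverse ratios might have been plotted.

The ensemble hard yield, however, is proportional to $\langle\bar\rho_s^2\rangle$ and not to $\langle\bar\rho_s\rangle^2$. For narrow bins and $\bar\rho_h\propto n^2$ the limit is

$$R_c\to\frac{n_c}{\langle n\rangle}\,\frac{\langle n\rangle^2}{\langle n^2\rangle}\,B(n_c|y_t), \tag{19}$$

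with the whole hard component as reference. At 13 TeV ALICE measures a mean of 10.31 and a standard deviation of 9.48 [12], so $\langle n^2\rangle/\langle n\rangle^2=1.85$. With $B=1$, Eq. (19) gives 0.26, 0.78 and 1.30. The middle bin falls below unity without any inversion. The remaining excess in the highest bin has the sign required by Eq. (10).

## VI. Systematic uncertainties

Equations (4)–(13) are exact under their stated conditions. The numerical comparison has the following limitations.

**Input.** Table II uses the parametrization of Ref. [3] and not its data points. That parametrization is reported to describe classes 2–6 with a 3% r.m.s. deviation, and it is weakly constrained in the corners of the table. It implies only about 10, 20 and 2 fragments above 6.9 GeV/$c$ in classes 1, 6 and 7. At 2.5 GeV/$c$ the class-1 hard component follows from a large soft subtraction.

**Reference and class widths.** Equation (14) neglects the change of peak height with width, which is 10% for class 1 and at most 4% otherwise. Evaluating Eq. (15) at class means neglects the class widths. Each approximation can shift entries of Table II by up to about 0.05, so agreement closer than that is not significant.

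**Kernel shape.** The Poisson form is a choice. An excess of exactly one particle gives −0.25, 0, 0.11, 0.18 and 0.24 for classes 2–6, close to the 4.2 GeV/$c$ row. For class 1 it gives −0.98. The trend over most classes is thus set by $P(n)$, while the lowest class is sensitive to the kernel width.

## VII. Discussion

The fitted parameter trends above the mode need not describe any change in how jets are produced. One fixed dijet ensemble generates them. Beyond the maximum of $D(n)$, an event reaches a given $n$ more easily if its dijet supplies more of the particles. Below the maximum the preference is reversed. Equation (6) states this effect exactly, and the approach of $r(n)$ to a constant explains the saturation.

The law also provides a baseline for claims of new effects in high-multiplicity events. Published spectra in unit multiplicity bins [12] allow $K_j$ to be extracted after soft subtraction. The centroid shift $\delta$ can then be compared with jet multiplicities from correlations. A disagreement would indicate a failure of superposition or of the soft–hard separation.

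This study takes the soft component and the quadratic yield trend from data and derives neither. It does not identify the mechanism below the mode. Color reconnection, energy conservation and final-state interactions can violate the superposition assumption, and Table II does not show that they are absent. The 13 TeV comparison of hard-component shapes is qualitative.

## VIII. Summary

For independent dijets in an arbitrary underlying event, the $n_{ch}$ dependence of the TCM hard component follows exactly from a measured multiplicity distribution and a single-dijet kernel. For a nonnegative kernel and a log-concave distribution the bias is monotonic, with a known limit. For a Poisson kernel the tail exponent obeys Eq. (12) and the sharp bounds (13).

At 200 GeV a closed form with one number per $p_t$ value reproduces the fitted evolution above the mode for the classes that carry most of the hard yield. The evolution below the mode is too large for the same mechanism at the quoted jet multiplicities. Weighting classes by their hard yield corrects the 200 GeV point of the energy trend and accounts for the anomalous 13 TeV ratio limits.

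## Appendix A: Closed form of the bias

Let $t_r(n)\propto p(n)x^n$ for $n\ge1$, with $p(n)=n^2(n+1)$, and let $K_j\ge0$. Define the probability distribution $K_j^*=K_jx^{-j}/B_\infty$, where $B_\infty=\tilde K(1/x)$. Assume it has finite mean $u$, variance $s_2$ and third central moment $s_3$. Equation (6) becomes

$$B(n|y_t)=\frac{B_\infty}{p(n)}\sum_{j=0}^{n-1}K_j^*\,p(n-j).$$

With $v=n-u$, the averages of $(n-j)^3$ and $(n-j)^2$ over all $j$ are $v^3+3vs_2-s_3$ and $v^2+s_2$. The terms $j=n$ and $j=n+1$ contribute nothing to the average of $p(n-j)$, because $p(0)=p(-1)=0$. Removing the terms with $j\ge n+2$ gives

$$B(n|y_t)=B_\infty\,\frac{v^3+v^2+(3v+1)s_2-s_3+R_n}{n^2(n+1)}, \tag{A1}$$

$$R_n=\sum_{j\ge n+2}K_j^*\,(j-n)^2(j-n-1). \tag{A2}$$

It follows that $B/B_\infty=1-3u/n+O(n^{-2})$ for every such kernel.

For the Poisson kernel, $K^*$ is Poisson with mean $u=\delta/x$. Then $s_2=s_3=u$ and $B_\infty=e^{u-\delta}$, which gives Eq. (15).

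For classes 2–7 of Table II, $R_n$ changes the result by less than 0.3%. For class 1 the finite sums

$$\frac{B(2|y_t)}{B_\infty}=e^{-u}\Big(1+\frac u6\Big),\qquad \frac{B(3|y_t)}{B_\infty}=e^{-u}\Big(1+\frac u3+\frac{u^2}{36}\Big)$$

are interpolated linearly to $n=2.52$. The class-3 values of $B/B_\infty$ are 0.764, 0.594 and 0.474 for $u=0.8$, 1.5 and 2.1.

## Appendix B: Fitted 200 GeV hard component

The trends reported in Ref. [3] are

$$2/q=0.373+0.0054\,\bar\rho_s,\qquad \sigma_+=0.385+0.09\tanh(\bar\rho_s/4),$$

$$1/\sigma_-^2=13.5\tanh[(\bar\rho_s-3.1)/5].$$

Class 1 is assigned the class-2 value of $\sigma_-$, as in that study.

| Class | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $q$ | 5.22 | 5.10 | 4.96 | 4.83 | 4.69 | 4.50 | 4.28 |
| $\sigma_+$ | 0.424 | 0.449 | 0.465 | 0.471 | 0.474 | 0.475 | 0.475 |
| $1/\sigma_-^2$ | 1.27 | 1.27 | 6.30 | 9.74 | 11.9 | 13.1 | 13.4 |

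With $\Delta=y_t-\bar y_t$, the logarithm of the yield relative to the mode is

$$\ell(\Delta)=\begin{cases}-\Delta^2/2\sigma_-^2, & \Delta<0,\\ -\Delta^2/2\sigma_+^2, & 0\le\Delta\le q\sigma_+^2,\\ q^2\sigma_+^2/2-q\Delta, & \Delta>q\sigma_+^2.\end{cases}$$

The rows labeled Ref. [3] in Table II are $\ell_c-\ell_3$, where $c$ is the class.

At class resolution the centroid in Eq. (8) is $\bar n=\sum_cD_ce^{\ell_c}n_c/\sum_cD_ce^{\ell_c}$. It equals 8.49 at the mode, 6.68 at $\Delta=-0.5$ and 4.62 at $\Delta=-1$. These values give the shifts quoted in Sec. IV C. At $\Delta=1.5$ it equals 9.36, so $\delta=0.87$. That is close to the value 0.96 from Table II, given that class averages omit shifts within a class.

## References

[1] J. Adams *et al.* (STAR), Phys. Rev. D **74**, 032006 (2006).

[2] T. A. Trainor and D. J. Prindle, Phys. Rev. D **93**, 014031 (2016).

[3] T. A. Trainor, arXiv:1603.01337.

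[4] ALICE Collaboration, Eur. Phys. J. C **79**, 857 (2019), arXiv:1905.07208.

[5] T. A. Trainor, arXiv:2104.08423.

[6] T. A. Trainor, arXiv:2107.10899.

[7] T. A. Trainor, arXiv:2611.29777.

[8] S. G. Weber, A. Dubla, A. Andronic and A. Morsch, Eur. Phys. J. C **79**, 36 (2019).

[9] C. Loizides and A. Morsch, arXiv:2109.05181.

[10] D. V. Perepelitsa and P. A. Steinberg, arXiv:1412.0976.

[11] X.-N. Wang and R. C. Hwa, Phys. Rev. D **39**, 187 (1989).

[12] ALICE Collaboration, arXiv:2211.15326.

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[14] K. C. Chase and A. Z. Mekjian, Phys. Rev. C **52**, R2339 (1995).

[15] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[16] J. Keilson and H. Gerber, J. Am. Stat. Assoc. **66**, 386 (1971).

[17] ALICE Collaboration, Phys. Lett. B **753**, 319 (2016).
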